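# Logarithmic spiral waves in super-diffusive reaction–diffusion systems: existence and critical twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotating waves of the planar fractional complex Ginzburg–Landau equation are studied. For every anomaly exponent $1<\gamma<2$ and any number of arms, spiral waves are proved to exist at small twist. Unlike their normal counterparts, they are logarithmic and rotate at the frequency of the homogeneous oscillation, and their pitch solves an explicit equation. An explicit critical twist is found above which such waves cease to exist. For $\gamma$ close to 2 this threshold is proved to be exact.

Transport by Lévy flights has been observed in rotating flows [1], and on large scales it is described by a fractional power of the Laplacian [2]. If the transported species react with oscillatory kinetics, the long jumps couple distant oscillators, and the familiar patterns need not survive. Nec, Nepomnyashchy and Golovin [3,4] reduced such systems near a Hopf bifurcation to a *fractional complex Ginzburg–Landau* (FCGL) equation, obtained earlier for oscillators with long-range coupling [5]. In their simulations, lowering the anomaly exponent destroyed spiral waves and reduced the wavenumber around each defect.

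This raises the question of which spiral solutions the FCGL equation has. With normal diffusion, a small non-zero twist produces an Archimedean spiral [6,7]. Its wavenumber is exponentially small, a law proved by Aguareles, Baldomá and Seara [8]. Logarithmic spirals were constructed by Cohen, Neu and Rosales [9] for degenerate kinetics, whose frequency is independent of the amplitude to first order. Jaramillo [10] treated nonlocal coupling that is diffusive at long wavelengths. None of these results covers Lévy flights, and we know of no earlier construction of a spiral wave for the FCGL equation. In this letter it is proved that super-diffusion produces logarithmic spirals, with zero asymptotic wavenumber, on a whole interval of twists.

Consider the FCGL equation in the plane,
$$\partial_\tau A=A-(1+i\alpha)\Lambda A-(1+i\beta)|A|^2A,\qquad \Lambda=(-\Delta)^{\gamma/2},\quad 1<\gamma<2. \tag{1}$$
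An *$m$-armed wave*, $m\ge1$, is a bounded non-zero solution $A=u(r)e^{i(m\theta-\omega\tau)}$. The homogeneous oscillation has $\omega=\beta$. Put $\epsilon=2-\gamma$ and define the *twist* $\delta=\arctan\alpha-\arctan\beta$. For $-2<\Re z<\gamma$ one has [11]
$$\Lambda(r^ze^{im\theta})=M(z)\,r^{z-\gamma}e^{im\theta},\qquad M(z)=2^\gamma\frac{\Gamma(\frac{m+\gamma-z}2)\Gamma(\frac{m+2+z}2)}{\Gamma(\frac{m-z}2)\Gamma(\frac{m+\epsilon+z}2)}. \tag{2}$$
Define
$$\Theta(k)=-\arg M(ik)=\int_0^\infty\frac{(1-e^{-\epsilon t})(1-e^{-\gamma t})}{1-e^{-2t}}\,e^{-mt}\,\frac{\sin kt}{t}\,dt,\qquad \delta_*=\max_k\Theta(k). \tag{3}$$
The integral, derived below, shows that $\delta_*\le\epsilon/m<1$. By dominated convergence, $\Theta(k)/\epsilon\to k/(m^2+k^2)$ uniformly as $\gamma\to2$, so $\delta_*\sim\epsilon/(2m)$. Three statements will be proved.

**(A)** *If $\delta_*<|\delta|<\pi-\delta_*$, every $m$-armed wave satisfies $(\omega-\beta)(\alpha-\beta)>0$. In particular, none has $\omega=\beta$.*

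**(B)** *For each $\gamma_0\in(1,2)$ there is $c=c(m,\gamma_0)>0$ with the following property. If $\gamma_0\le\gamma<2$ and $|\delta|\le c\epsilon$, there is a smooth $m$-armed wave with $\omega=\beta$ and $u=Re^{i\phi}$. Its amplitude $R$ is comparable to $\min(r^m,1)$, and as $r\to\infty$*
$$r\frac{d\phi}{dr}\to k,\qquad r^\gamma(1-R^2)\to\sqrt{\frac{1+\alpha^2}{1+\beta^2}}\;|M(ik)|, \tag{4}$$
*where $k$ is the root of $\Theta(k)=\delta$ nearest to zero.*

**(C)** *There is $\gamma_m<2$ such that, for $\gamma_m<\gamma<2$, the conclusion of (B) holds for all $|\delta|\le\delta_*$.*

For $\delta\neq0$ the arms in (4) cross large circles at the limiting angle $\arctan(m/|k|)$, so the spiral is logarithmic. For $\gamma>\gamma_m$ and $1+\alpha\beta\ge0$, statements (A) and (C) show that an $m$-armed wave with $\omega=\beta$ exists *if and only if* $|\delta|\le\delta_*$.

Begin with the equation for the profile. With $U=ue^{im\theta}$, eq. (1) becomes
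$$\Lambda U=\mu U+\varrho e^{-i\delta}(1-\mu-|U|^2)U,\qquad \mu=\frac{\omega-\beta}{\alpha-\beta},\quad \varrho=\sqrt{\frac{1+\beta^2}{1+\alpha^2}}, \tag{5}$$
where $\mu=0$ if $\omega=\beta$. Conjugating $u$ reverses the sign of $\delta$, so take $\delta\ge0$. Put
$$\nu=\frac{\gamma_0-1}{4},\qquad \sigma=1+2\nu,\qquad M_0=M(0),\qquad h_+=\max(h,0).$$
In the construction, constants $C$ depend only on $m$ and $\gamma_0$ unless indicated. In particular, they stay bounded as $\gamma\to2$.

Regard profiles as functions of $s=\ln r$. The singular integral for $\Lambda$, whose normalizing constant $c_\gamma$ is $O(\epsilon)$, gives $\Lambda U=e^{-\gamma s}(Lu)e^{im\theta}$, where
$$Lu=M_0u-\mathrm{p.v.}\!\int[u(s+h)-u(s)]J(h)\,dh,\qquad J(h)=c_\gamma e^{\epsilon h/2}\int_{-\pi}^{\pi}\frac{\cos m\theta\,d\theta}{(2\cosh h-2\cos\theta)^{1+\gamma/2}}. \tag{6}$$
Thus $Le^{zs}=M(z)e^{zs}$. The binomial expansion of $|1-e^{-|h|+i\theta}|^{-2-\gamma}$ has positive coefficients and yields
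$$0<J\le C\epsilon(1+|h|^{-1-\gamma})e^{-(m+\gamma)|h|},\qquad \int h^2e^{(m+\sigma)|h|}J\le C,\qquad \int|h|^3e^{(m+\sigma)|h|}J\le C\epsilon. \tag{7}$$
An equation for a bounded profile, with $\Lambda U$ bounded away from the origin, holds across the origin too. Indeed, for a smooth cut-off $\chi_\ell$ of radius $\ell$ one has $\|\Lambda\chi_\ell\|_{L^1}=O(\ell^{\epsilon})$.

With $\zeta=z+\epsilon/2$ and $z_n=m+2n+\epsilon/2$, Euler's product gives
$$M(z)=M(-\epsilon/2)\prod_{n\ge0}\frac{1-\zeta^2/z_n^2}{1-\zeta^2/(z_n+\gamma)^2}.$$
Summing the arguments by means of $\arctan(k/b)=\int_0^\infty e^{-bt}t^{-1}\sin kt\,dt$ proves (3).

The zeros and poles interlace, as for meromorphic Lévy processes [12]. For $\Im\zeta^2>0$, the argument of the $n$th factor is minus the angle subtended at $\zeta^2$ by $[z_n^2,(z_n+\gamma)^2]$. These intervals do not overlap, so $-\pi<\arg M<0$. Hence $\Theta(k)>0$ for $k>0$, and $M$ is real only for real $\zeta^2$. There $dM/d\zeta^2<0$ up to the first zero, and $M\le0$ from that zero to the first pole.

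It follows that $[M_0-M(z)]/[z(z+\epsilon)]$ is holomorphic and non-zero for $|\Re z|<m+\gamma$. It is continuous in $\gamma\in[\gamma_0,2]$ and identically 1 at $\gamma=2$. Denote its common value at $z=0$ and $z=-\epsilon$ by $1/a$. Then $a$ is bounded above and below by positive constants, and
$$\mathrm{p.v.}\!\int hJ\,dh=-M'(0)=\epsilon/a>0. \tag{8}$$
This outward drift of $\ln r$ vanishes for normal diffusion. It is what allows the bounded phase gradient in (4).

The resolvent $S_b=(\Lambda+b)^{-1}$, $1\le b\le3$, is convolution with a positive mixture of Gaussians. Its kernel has mass $1/b$, a tail $O(|y|^{-2-\gamma})$ [13] and, because $\gamma>1$, an integrable gradient. So $S_b$ gains one derivative, and bounded solutions of (5) are smooth. Let $S_b$ act on profiles, and put $E(s)=\min(e^{ms},1)$. Two facts will be used.

(a) $S_b$ preserves order. If $w\ge0$ is bounded and has a positive limit at infinity, then $S_bw$ is at least a positive multiple of $E$. The reason is that a Gaussian acts on profiles through the kernel $e^{-(r^2+r'^2)/4t}I_m(rr'/2t)$, with $I_m(x)\ge(x/2)^m/m!$, and that $S_bw$ has a positive limit.

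(b) If $w$ is bounded and $Lw=e^{\gamma s}fw$ with $|f|\le2$, then $w=S_3[(3+f)w]$ and $|w|\le CE\sup|w|$. Indeed, $|w|\le5^mS_3^m|w|$. The right side times $e^{im\theta}$ has $m$ bounded derivatives in the plane, so it is $O(r^m)$.

Statement (A) can now be proved. Suppose $\mu\le0$. By (5),
$$\Im(e^{i\delta}\bar u\,Lu)=\mu\sin\delta\,e^{\gamma s}|u|^2\le0.$$
On the other hand, $\delta-\Theta(\xi)$ stays in a compact subinterval of $(0,\pi)$. Stirling's formula therefore gives, for some $c_1>0$,
$$\Im\big(e^{i\delta}M(i\xi)\big)=|M(i\xi)|\sin(\delta-\Theta(\xi))\ge c_1(1+\xi^2)^{\gamma/2}.$$
Let $\chi(s)=\chi_0(s/\ell)$, with $\chi_0$ smooth, compactly supported and equal to 1 near zero, and let $w=\chi u$. Plancherel's identity and (6) yield
$$c_1\|w\|_{H^{\gamma/2}}^2\le\Big|\iint\bar w(s)\,[\chi(s+h)-\chi(s)]\,u(s+h)J(h)\,dh\,ds\Big|.$$
Write $\bar w(s)=\bar w(s+h)-[\bar w(s+h)-\bar w(s)]$.

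The first part contributes at most $C\|u\|_\infty\|w\|_2\|\chi'\|_{H^1}$, because $|M(i\xi)-M_0|\le C(|\xi|+\xi^2)$. By the Cauchy–Schwarz inequality, the second contributes at most $C\|u\|_\infty\|w\|_{H^{\gamma/2}}\|\chi'\|_2$. Hence $\|\chi u\|_2\le C\|u\|_\infty\ell^{-1/2}$, with $C$ independent of $\ell$. Letting $\ell\to\infty$ gives $u=0$, which proves (A).

For (B) and (C), set $\mu=0$ and rescale $r$ so that $\varrho=1$. The equation to be solved is
$$Lu=e^{-i\delta}Wu,\qquad W=e^{\gamma s}(1-|u|^2). \tag{9}$$
The amplitude and the phase are first treated separately. They are then coupled by Schauder's theorem, as in [9], with a truncated phase gradient. A far-field analysis removes the truncation.

Three kernels are needed. Write $(G\star F)(s)=\int G(h)F(s+h)\,dh$, and let $G$, $G_1$ and $B$ multiply $e^{zs}$ by
$$\frac1{M(z)},\qquad \frac{z-m}{M(z)},\qquad \frac{z}{M_0-M(z)}-\frac a{z+\epsilon},$$
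respectively. The second symbol is holomorphic for $-m<\Re z<m+2$. The third is holomorphic for $|\Re z|<m+\gamma$ and vanishes at zero, so $\int B=0$.

In the sectors $|\Re z|\le|\Im z|$ one has $M\sim(-z^2)^{\gamma/2}$, uniformly in $\gamma\in[\gamma_0,2]$. By Cauchy's estimate, the $n$th derivatives of these two symbols are $O((1+|z|)^{-4\nu-n})$ on closed substrips. The standard kernel bounds [14] show that $G_1$ and $B$ are $O(|h|^{4\nu-1})$ at zero, with derivatives $O(|h|^{4\nu-2})$. They decay exponentially at the rates allowed by the strips.

Let $[f]_s$ be the Hölder seminorm of order $4\nu$ on $[s-1,s+1]$. Then
$$|F|\le e^{\lambda s}\quad\Longrightarrow\quad |G_1\star F|+[G_1\star F]_s\le Ce^{\lambda s}\qquad(-3\nu\le\lambda\le m+\sigma), \tag{10}$$
and the same holds for $B$ when $|\lambda|\le3\nu$. For $\lambda<m$,
$$G\star F=-\int_s^\infty e^{m(s-t)}(G_1\star F)(t)\,dt. \tag{11}$$
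Finally, suppose $v$ and $F$ are $O(e^{\nu s})$ on the whole line and $(M_0-L)v=F$. Dividing by the symbol on $\Re z=\nu$ gives
$$v'=Y+B\star F,\qquad Y(s)=a\int_{-\infty}^se^{-\epsilon(s-t)}F(t)\,dt. \tag{12}$$

Now consider the *amplitude problem*. Assume $\cos\delta\ge1/2$, and let $q$ satisfy
$$0\le q\le\min(e^{\gamma s}/16,\,Q),\qquad [q]_s\le He^{\nu|s|}, \tag{13}$$
with $Q$ and $H$ to be fixed later. We claim that
$$LR=VR,\qquad V=W\cos\delta-q,\qquad W=e^{\gamma s}(1-R^2) \tag{14}$$
has exactly one solution lying between a positive multiple of $E$ and 1. We also claim that it obeys
$$C^{-1}E\le R\le CE\quad\text{with $C$ independent of $Q,H$}, \tag{15}$$
$$W+|V|\le C_Q\min(e^{\gamma s},1),\qquad |R'-mR|+[R'-mR]_s\le C_Q\min(e^{(m+\sigma)s},1), \tag{16}$$
$$|V-M_0|+|R'|\le C_{Q,H}\,e^{-3\nu s}. \tag{17}$$

Write (14) as $R=\mathcal TR$, where
$$\mathcal TR=S_3\big[(3+(1-R^2)\cos\delta-e^{-\gamma s}q)R\big].$$
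This map preserves order for $0\le R\le1$, and $\mathcal T1\le1$. Put $\langle r\rangle=(1+r^2)^{1/2}$ and
$$\rho(r)=(r/\langle r\rangle)^m\big(1-\tfrac12\langle r\rangle^{-\gamma}\big).$$
The $n$th derivatives of $\rho e^{im\theta}$ are $O(\langle r\rangle^{-n})$. Hence $\Lambda(\rho e^{im\theta})$ is smooth, is $O(r^m)$ at zero, and has modulus at most $C\langle r\rangle^{-\gamma}\rho$. Moreover,
$$1-\rho^2\ge\tfrac12\langle r\rangle^{-\gamma},\qquad e^{-\gamma s}q\le2\max(1/16,\,Q\ell^{-\gamma})\langle r/\ell\rangle^{-\gamma}.$$
So $\rho(r/\ell)$ is a subsolution for a large $\ell=\ell(Q)$. Since $e^{-\gamma s}q\le1/16$, the function $\frac12\rho(r/\ell_0)$ is a subsolution for a large $\ell_0$ independent of $Q$.

Iterating $\mathcal T$ from 1 gives a maximal solution $R$ above both subsolutions. With (b), this proves (15) and the first bound in (16). Since $R$ and $VR$ are bounded, $R=G\star(VR)$. The second bound in (16) then follows from (10) and (11).

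Uniqueness follows from Krasnosel'skii's concavity argument [15]. If $R_2\le R$ is another solution and $t=\inf R_2/R\in(0,1)$, then
$$R_2\ge\mathcal T(tR)=tR+t(1-t^2)\cos\delta\;S_3R^3.$$
By (a) and (15), this contradicts the definition of $t$.

To prove (17), let $\chi$ be a smooth step that vanishes near $r=0$ and equals 1 for $r\ge1$. Then $\chi-R=S_{2\cos\delta}f$, where $f$ is bounded and, by (7), (14) and (16),
$$f=(M_0+q)r^{-\gamma}+O(r^{-2\gamma})\qquad(r\ge2).$$
Evaluate the convolution at a point $x$ with $|x|=r$ large. The region $|y-x|>r/2$ contributes $O(r^{-2\gamma}\ln r)$ by the tail bound. In the remaining region, (13) shows that $fe^{im\theta}$ differs from its value at $x$ by $O(r^{-\gamma-3\nu}|x-y|^{4\nu}+r^{-2\gamma})$. Therefore
$$2(1-R)\cos\delta=(M_0+q)r^{-\gamma}+O(r^{-\gamma-3\nu}),$$
which is the bound on $V-M_0$. The bound on $R'$ follows from $R'=(G_1+mG)\star(VR-M_0)$.

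Next consider the *linear phase problem*. Put $p(s)=\min(e^{\sigma s},e^{\nu s})$. We claim that for continuous $g$ with $|g|\le p$, the problem
$$Lv-Vv=-Rg,\qquad \int_0^1v\,ds=0 \tag{18}$$
has a unique solution in $X=e^{\nu s}L^\infty(\mathbb R)$. We also claim that $\kappa=(v/R)'$ and $v$ satisfy
$$|v|+|v'|\le C_{Q,H}\,Ee^{\nu s_+},\qquad |\kappa|+[\kappa]_s\le C_{Q,H}\,p. \tag{19}$$

The equation reads $Tv=-G\star(Rg)$, where $Tv=v-G\star(Vv)$. By (13)–(17), the admissible triples $(\gamma,R,V)$ have compact closure, with $V$ converging uniformly and $R$ locally uniformly. Limit triples obey the same bounds and satisfy $TR=0$; they may have $\gamma=2$. The kernel $G$ is continuous in $\gamma\in[\gamma_0,2]$ in $L^1(e^{\nu h}dh)$, so $T$ is norm-continuous on this closure. To obtain a uniform inverse, it suffices to show that each such $T$ is onto with kernel $\mathbb RR$.

Replacing $V$ by $M_0\mathbf 1_{s>0}$ changes $T$ by a compact operator. The result is block triangular. Its diagonal blocks are the identity on $s<0$ and a Wiener–Hopf operator on $s>0$ with symbol $1-M_0/M(\nu+i\xi)$.

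By Krein's theorem [16], the identity plus an integrable convolution kernel is Fredholm on $L^\infty(0,\infty)$ if its symbol does not vanish, and its index is determined by the winding number. Here the symbol never vanishes, so the index is independent of $\gamma$. At $\gamma=2$, solving with this model operator reduces to
$$-w''+m^2\mathbf 1_{s<0}\,w=f\,\mathbf 1_{s>0},\qquad f\in X.$$
This has a one-parameter family of solutions in $X$ for every $f$. Hence $T$ has index 1.

Suppose $Tv=0$. If $\gamma=2$, this is a second-order differential equation whose solutions decaying at $-\infty$ form a line. If $\gamma<2$, apply (12) with $F=(M_0-V)v$, which is $O(\min(e^{\nu s},e^{-2\nu s}))$. It shows that $v'$ is integrable. After subtracting a multiple of $R$, we may assume $v(+\infty)=0$.

By (b), $t=\sup v/R$ is finite. If $t>0$, then $w=tR-v\ge0$ satisfies $w=S_3[(3+e^{-\gamma s}V)w]$. By (a), $w$ exceeds a positive multiple of $R$, contradicting the definition of $t$. So $v\le0$, and likewise $v\ge0$. The kernel is therefore $\mathbb RR$, and $T$ is onto.

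We now have $|v|\le Ce^{\nu s}$. By (10), (11) and (16), each substitution into $v=G\star(Vv-Rg)$ raises the decay exponent at $-\infty$ by one, until it reaches $m$. Then $v'-mv=G_1\star(Vv-Rg)$ is $O(Ep)$, together with its Hölder seminorm. The identity
$$R\kappa=(v'-mv)-(v/R)(R'-mR)$$
completes the proof of (19).

The two problems are now *coupled*. Fix $0<K\le2m$ and write $\hat\kappa=\max(-K,\min(\kappa,K))$. Let $\mathcal K$ consist of the pairs $(q,\kappa)$ satisfying (13) and $|\kappa|+[\kappa]_s\le\eta p$, where $\eta\le1$. This set is convex, and compact under locally uniform convergence. Given a pair, solve (14) and put
$$\psi(s,h)=\int_s^{s+h}\hat\kappa,\qquad j(s,h)=\frac{R(s+h)}{R(s)}J(h),$$
$$\tilde q=\int(1-\cos\psi)\,j\,dh,\qquad g=W\sin\delta+\int(\psi-\sin\psi)\,j\,dh. \tag{20}$$
Let $\tilde\kappa=(v/R)'$, where $v$ solves (18). The following bounds hold:
$$j\le Ce^{mh_+}J,\qquad |\psi|\le K|h|,\qquad |\psi|\le C\eta\min(|h|,1)\,p(s+h_+).$$

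By (7), the first two bound $\tilde q$ by a constant independent of $Q$ and $H$. Take this constant as $Q$. Since $|R'/R|\le C_Q$ and $[\psi(\cdot,h)]_s\le C|h|e^{\nu(|s|+|h|)}$, we get $[\tilde q]_s\le C_Qe^{\nu|s|}$. Take this constant as $H$. All constants now depend only on $m$ and $\gamma_0$.

The third bound gives $\tilde q\le C\eta^2e^{\gamma s}$. Indeed, the range $h\le1$ contributes at most $C\eta^2p^2\le C\eta^2e^{\gamma s}$, and so does $h\ge1$ when $s\ge0$. For $s<0$, the range $h\ge1$ contributes at most
$$C\eta^2e^{\gamma s}\int E(t)p(t)^2e^{-(m+\gamma)t}\,dt,$$
and this integral converges because $2\sigma\ge\gamma+4\nu$.

Also $|g|\le C(\delta+\epsilon K^2\eta)p$, by (7) and (16). Hence (19) gives
$$|\tilde\kappa|+[\tilde\kappa]_s\le C_0(\delta+\epsilon K^2\eta)\,p.$$
Choose $\eta=2C_0\delta$. *If $\delta$ and $\epsilon K^2$ are small*, the map $(q,\kappa)\mapsto(\tilde q,\tilde\kappa)$ sends $\mathcal K$ into itself. It is continuous by dominated convergence, the uniform bounds, and uniqueness for (14) and (18). The Schauder–Tychonoff theorem provides a fixed point.

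If $|\kappa|\le K$ at this fixed point, then $u=Re^{i\phi}$ with $\phi=v/R$ solves (9). To see this, use the identity
$$e^{-i\phi}Lu=LR+i(Lv-\phi LR)+\int R(s+h)\,(1+i\psi-e^{i\psi})\,J\,dh.$$
It follows from (6) for smooth functions and extends to our case by mollifying $R$ and $v$. By (14), (18) and (20), its right side equals $e^{-i\delta}WR$.

It remains to control the *far field* of the fixed point. Put $D=\delta+\epsilon K^3$ and $d(s)=\min(1,e^{-\nu s})$. Apply (12) with $F=Rg+(M_0-V)v$, noting that $|F|\le CDE$. For $s\ge0$ we have
$$W\cos\delta=M_0+q+O(d),\qquad j=J\big[1+O(d\,e^{\nu|h|})\big].$$
With (17) and (19), these give on the whole line
$$\kappa=Y+B\star F+O(\delta d),\qquad Y'=aF-\epsilon Y,\qquad F=\Phi[\hat\kappa]+O(Dd), \tag{21}$$
where
$$\Phi[\hat\kappa]=M_0\tan\delta+\int\big[(1-\cos\psi)\tan\delta+\psi-\sin\psi\big]J\,dh.$$
For any real constant $y$, the moment bounds (7) imply
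$$\big|\Phi[\hat\kappa](s)-\Phi[\hat y]\big|\le C(\delta K+\epsilon K^2)\sup_te^{-\nu|t|}|\kappa(s+t)-y|. \tag{22}$$
Define $P(y)=a\Phi[\hat y]-\epsilon y$. By (6) and (8),
$$P(y)=\frac{a|M(iy)|}{\cos\delta}\,\sin\big(\delta-\Theta(y)\big)\qquad(|y|\le K). \tag{23}$$

For (B), take $K$ small and $\delta\le K^2\epsilon$, so that a fixed point exists and $D\le2\epsilon K^2$. From (21),
$$|\kappa|\le CD/\epsilon\le CK^2\le K,$$
so the truncation is inactive. Since $P(0)\ge0$ and $P(K)\le CD-\epsilon K<0$, the smallest non-negative root $k$ of $\Theta=\delta$ lies in $[0,K)$.

Let $l=\limsup_{s\to\infty}|\kappa-k|$. By (21) and (22), $\limsup|F-\Phi[k]|\le C\epsilon K^2l$. Because $a\Phi[k]=\epsilon k$ and $\int B=0$, eq. (21) then gives $l\le CK^2l$. Thus $\kappa\to k$ if $K$ is small enough, and we take $c=K^2$.

Finally, for (C), fix $\gamma_0=3/2$ and $K=2m$, and let $\epsilon$ be small. By (B) we may assume $c\epsilon\le\delta\le\delta_*\le\epsilon/m$. A fixed point exists, and $D\le C\epsilon$.

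By (3), $\Theta(y)\le\epsilon y/m^2$ for $y\ge0$, and the maximizers of $\Theta$ tend to $m$ as $\epsilon\to0$. So the smallest positive root satisfies $cm^2\le k\le3m/2$. The function $P$ has Lipschitz constant $C\epsilon$, vanishes at $k$, and is positive on $(-\infty,k)$.

Introduce
$$N(s)=\sup_te^{-\nu|t|}|Y'(s+t)|,$$
which is at most $C\epsilon$ by (12). It satisfies
$$N(s+t)\le e^{\nu|t|}N(s),\qquad |Y(s+t)-Y(s)|\le\nu^{-1}e^{\nu|t|}N(s).$$
Since $aF=Y'+\epsilon Y$ and $\int B=0$, we have $|B\star F|\le CN$. Using (21), and then (22) with $y=Y(s)$, we find
$$|\kappa-Y|\le CN+C\epsilon d,\qquad |Y'-P(Y)|\le C\epsilon(N+d). \tag{24}$$
The second inequality, applied at $s+t$, gives
$$|Y'(s+t)|\le|P(Y(s))|+C\epsilon e^{\nu|t|}\big(N(s)+d(s)\big).$$
For small $\epsilon$ it follows that $N\le2|P(Y)|+C\epsilon d$. The nonlocal problem is thereby reduced to a differential inequality:
$$|Y'-P(Y)|\le\tfrac12|P(Y)|+C_2\epsilon e^{-\nu s}\qquad(s\ge0). \tag{25}$$

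Set $Z_\pm=Y\pm(2C_2/\nu)\epsilon e^{-\nu s}$. Since $|F|\le C\epsilon E$, we have $Y(0)=O(\epsilon)$ and hence $Z_+(0)<k$. At a first point where $Z_+=k$, one would have $0<P(Y)\le C\epsilon^2e^{-\nu s}$. Then (25) would give
$$Z_+'\le(C\epsilon-C_2)\,\epsilon e^{-\nu s}<0,$$
which is impossible. Thus $Y<k$ for all $s\ge0$, and (25) yields $Z_-'\ge\frac12P(Y)>0$.

Consequently $Y\ge-C\epsilon$, and $Y$ converges to a zero of $P$, which must be $k$. By (24), $\kappa\to k$ and $|\kappa|\le3m/2+C\epsilon<K$ for $s\ge0$. For $s\le0$ we have $|\kappa|\le\eta<K$. The truncation is again inactive. No non-degeneracy of the root was used, so the endpoint $\delta=\delta_*$ is included.

In both cases (20) gives $q\to\Re M(ik)-M_0$. Then (14) and (17) give $W\cos\delta\to\Re M(ik)=|M(ik)|\cos\delta$. Undoing the rescaling of $r$ yields (4), and (B) and (C) are proved.

In conclusion, for every $1<\gamma<2$ the FCGL equation has spiral waves that select no finite wavelength. They exist for twists of order $2-\gamma$, and their pitch is given by $\Theta(k)=\delta$. For $\gamma$ near 2 their range of existence has been determined exactly, and it shrinks to zero in the limit of normal diffusion. The simulations of [3] have $\delta\approx1.52$ and fall under (A), so any rigidly rotating $m$-armed wave at those parameters has a shifted frequency. For $\gamma$ far from 2, the interval $c\epsilon<|\delta|\le\delta_*$ is not decided here. The stability and uniqueness of the logarithmic spirals, and their possible coexistence with Archimedean ones, also remain open.
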